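\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mon}{\operatorname{mon}}
\newcommand{\sgl}{\operatorname{sl}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}

\title{Quadratic Boolean Functions: The Single Level Conjecture\\
Fails for Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph $G$, the quadratic function of $G$ is the monotone Boolean function that tells whether a set of vertices contains an edge.
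The single level conjecture asserts that monotone circuits with one level of AND gates are nearly optimal for such functions.
Jukna disproved it in 2006, using graphs with very large cliques.
We settle the bipartite case, that is, the case of Boolean bilinear forms.
We show that there are bipartite graphs with $n$ vertices in each part that have monotone circuits of size $\OO(n\log^2 n)$ but need single level circuits of size $\Omega(n^2/\log^2 n)$.
This gap is the largest possible up to a factor of $\OO(\log^3 n)$, and a gap of $n/(\log n)^{\OO(1)}$ is attained by explicit graphs.
Excluding short cycles does not restore the conjecture.
For infinitely many affine planes, the incidence graph of points and nonvertical lines, which has $n^{3/2}$ edges and no $4$-cycles, has monotone circuits of size $\OO(n^{11/8}\log^3 n)$.
Moreover, polynomial gaps occur for bipartite graphs of any prescribed lower bound on the girth.
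\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{quadratic function} of a graph $G=(V,E)$ is the Boolean function
\[
f_G(x)=\bigvee_{uv\in E}(x_u\wedge x_v)\,.
\]
A circuit is \emph{monotone} if it consists of AND and OR gates, and it is \emph{single level} if, in addition, no path from an input to the output passes through two AND gates.
We denote by $\mon(G)$ and $\sgl(G)$ the minimum size of a monotone circuit and of a single level circuit for $f_G$, respectively.
A single level circuit amounts to a covering of the edges by complete bipartite subgraphs, together with a way of computing the ORs of their sides.
For this reason strong lower bounds on $\sgl(G)$ are easy to prove, and one would like to transfer them to $\mon(G)$.

The \emph{single level conjecture} states that this is possible: the \emph{gap} $\sgl(G)/\mon(G)$ is bounded by a constant.
The question has versions for several complexity measures.
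These were studied by Bublitz~\cite{Bublitz}, Lenz and Wegener~\cite{LW}, and Amano and Maruoka~\cite{AM}; see~\cite{JuknaSL} for the history.
Its algebraic counterpart is true, since Mirwald and Schnorr~\cite{MS} proved that one level of multiplications minimizes the number of multiplications for a quadratic form over $\FF_2$.
The Boolean conjecture was disproved by Jukna~\cite{JuknaSL}, who found quadratic functions with monotone circuits of linear size and single level complexity almost quadratic.

Jukna's counterexamples have no independent set of size three.
For such a graph it is enough to design a circuit that is correct on sets of at most two vertices, because every larger set may be accepted.
Bipartite graphs are at the opposite extreme, as half of their vertices form an independent set.
They are also the case of most direct algebraic meaning.
If $A$ is the biadjacency matrix of $G$, then $f_G$ is the bilinear form $y^{\top}Ax$ over the Boolean semiring.

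Two classical lower bounds speak in favor of the conjecture in this case.
First, let $\op(G)$ be the monotone complexity of the operator $x\mapsto Ax$.
Nechiporuk~\cite{Nechiporuk}, Mehlhorn~\cite{Mehlhorn}, and Pippenger~\cite{Pippenger} showed that $\op(G)=\Omega(|E|)-\OO(|V|)$ if $G$ excludes a fixed complete bipartite subgraph.
For arithmetic circuits, the theorem of Baur and Strassen~\cite{BS} turns a lower bound for the operator into one for the form.
Second, Jukna~\cite{JuknaGC} proved that if $G$ has no triangles and no $4$-cycles, then every monotone \emph{formula} for $f_G$ has size at least $|E|/2$.
We refer to the survey by Jukna and Sergeev~\cite{JS} for further background.
We have found no published unbounded gap for bipartite graphs.

In this paper we disprove the single level conjecture for bipartite graphs, and show that neither of these two lower bounds extends to $\mon(G)$.
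Our first main result is a gap of $\Omega(n/\log^4 n)$, where $n$ is the size of each part.
No gap can exceed $\OO(n/\log n)$.
Our second main result is a polynomial gap for the standard dense graphs without $4$-cycles, the point--line incidence graphs.
The same method gives polynomial gaps for graphs of arbitrarily large girth.
The bounds are summarized in Table~\ref{tab:results}.

\begin{table}[ht]
\centering
\caption{Bounds for the bipartite graphs considered in this paper.}
\label{tab:results}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|l}
graphs & $\mon(G)$ & $\sgl(G)$ and $\op(G)$ & \\
\hline
dense & $\OO(n\log^2 n)$ & $\Omega(n^2/\log^2 n)$ & Theorem~\ref{thm:dense}\\
dense, explicit & $n(\log n)^{\OO(1)}$ & $n^2/(\log n)^{\OO(1)}$ & Theorem~\ref{thm:explicit}\\
$K_{k,k}$-free, $k>2/\varepsilon$ & $\OO(n^{1+\varepsilon}\log^3 n)$ & $\Omega(n^{2-\varepsilon})$ & Corollary~\ref{cor:sparse}\\
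no $4$-cycles, explicit & $\OO(n^{11/8}\log^3 n)$ & $\Omega(n^{3/2})$ & Theorem~\ref{thm:plane}
\end{tabular}
\end{table}

All upper bounds use the same principle.
In the graphs we consider, an independent set may be large, but it is always small in one of the two parts.
Hence $f_G$ is the AND of two functions, each of which has to reject only the independent sets that are small in a prescribed part.
We compute these functions by repeatedly discarding vertices of the small side.
An endpoint of an edge inside the input set is never discarded, while an independent set loses a constant fraction of its small side in every round.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} contains definitions and three known tools, with proofs.
In Section~\ref{sec:tests} we prove two general upper bounds on $\mon(G)$.
We apply the first one to dense graphs in Section~\ref{sec:dense}, and the second one to graphs without short cycles in Section~\ref{sec:girth}.
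Section~\ref{sec:discussion} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}

We write $[n]=\{1,\ldots,n\}$, and $\log$ denotes the binary logarithm.
A bipartite graph is written as $G=(L,R,E)$, with vertex set $V=L\cup R$.
It is an \emph{$n\times n$ graph} if $|L|=|R|=n$.
The neighborhood of a vertex $u$ is denoted by $N(u)$.
A graph is \emph{$K_{k,k}$-free} if it has no complete bipartite subgraph with $k$ vertices on each side.
The \emph{bihole number} of $G$ is
\[
\beta(G)=\max\bigl\{\min\{|X\cap L|,|X\cap R|\}: X\subseteq V\text{ is independent}\bigr\}\,.
\]

AND and OR gates have fan-in two, the constants $0$ and $1$ are available as inputs, and the \emph{size} of a circuit is its number of gates.
A \emph{node} is an input or a gate.
A \emph{general circuit} may also contain NOT gates.
We identify a set $X\subseteq V$ with its characteristic vector $(x_v)_{v\in V}$, so that $f_G(X)=0$ if and only if $X$ is independent.
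Formally, $\op(G)$ is the minimum size of a monotone circuit with inputs $x_v$, $v\in R$, that computes all the functions $\bigvee_{v\in N(u)}x_v$, $u\in L$.

\subsection{Lower bounds}

The following is a form of the bound of Nechiporuk, Mehlhorn, and Pippenger~\cite{Nechiporuk,Mehlhorn,Pippenger}; see also~\cite{JuknaSL,JS}.

\begin{proposition}\label{prop:lower}
Let $k\ge2$ and let $G=(L,R,E)$ be a $K_{k,k}$-free bipartite graph. Then
\[
\sgl(G)\ge\frac{|E|}{2(k-1)^2}
\qquad\text{and}\qquad
\op(G)\ge\frac{|E|-(k-1)|L|}{2(k-1)^2}\,.
\]
\end{proposition}

\begin{proof}
For a node $g$ of a monotone circuit, let $S(g)=\{w: g(\{w\})=1\}$.
Call a wire from $g'$ to $g$ \emph{critical} if $|S(g')|<k\le|S(g)|$.
Such a wire \emph{accounts for} an edge $uv$ if $v\in S(g')$ and $S(g)\subseteq N(u)$.
Any $k$ vertices have fewer than $k$ common neighbors, so a critical wire accounts for at most $(k-1)^2$ edges.

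Consider a single level circuit for $f_G$.
We may assume that $E\neq\emptyset$ and that constants have been eliminated.
Given an edge $e$, start at the output and descend through OR gates, always moving to a node that accepts $e$.
Every node visited implies $f_G$.
No variable implies $f_G$, so we stop at an AND gate $g_1\wedge g_2$.
Each $g_i$ is computed by OR gates only, and is the OR of the variables in the nonempty set $S(g_i)$.
Since $g_1\wedge g_2$ implies $f_G$, the two sets are disjoint and completely joined, and $e$ has one endpoint in each.

If both sets have fewer than $k$ elements, charge $e$ to this AND gate, which receives at most $(k-1)^2$ edges.
Otherwise, say that $e=uv$ with $u\in S(g_1)$, $v\in S(g_2)$, and $|S(g_2)|\ge k$.
A path from $x_v$ to $g_2$ contains a critical wire, and this wire accounts for $e$.
Charge $e$ to the OR gate that the wire enters.
No gate receives more than $2(k-1)^2$ edges, which proves the first bound.

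Now consider a monotone circuit for the operator, and an edge $uv$ with $u\in L$ and $|N(u)|\ge k$.
The output indexed by $u$ accepts $\{v\}$ and rejects $R\setminus N(u)$.
Every AND or OR gate with these two properties has a predecessor with both properties.
We thus find a path from $x_v$ to that output on which every node $g$ satisfies $v\in S(g)\subseteq N(u)$.
It contains a critical wire, which accounts for $uv$.
We have omitted at most $(k-1)|L|$ edges, and the second bound follows.
\end{proof}

\subsection{Row circuits}

A \emph{row circuit} for $G$ is a general circuit, with inputs and outputs indexed by $V$, that maps $\{u\}$ to $N(u)$ for every $u\in V$.
Nothing is required on other inputs.
Let $\rho(G)$ be the minimum size of a row circuit for $G$.
Clearly, $\rho(G)\le 2|E|$.

Negations can be removed from a row circuit by the pseudo-complement technique of Berkowitz~\cite{Berkowitz}.

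\begin{lemma}\label{lem:row}
Every graph $G$ has a monotone row circuit of size $\OO(|V|+\rho(G))$.
\end{lemma}

\begin{proof}
By De Morgan's laws, we can move all negations to the inputs while at most doubling the number of AND and OR gates.
Replace each $\neg x_u$ by $\bigvee_{w\ne u}x_w$.
These two functions agree on one-element sets.
All the replacements can be computed with at most $3|V|$ gates, from the ORs of the prefixes and suffixes of an ordering of $V$.
\end{proof}

\subsection{Selectors}

A family $\mathcal S$ of sets \emph{isolates} an element $u$ of a set $A$ if $S\cap A=\{u\}$ for some $S\in\mathcal S$.
We call a family of subsets of $[M]$ an \emph{$s$-selector} if, for every $A\subseteq[M]$ with $|A|\le s$, it isolates all but at most $s/4$ elements of $A$.
Such families, and their use in rounds with geometrically decreasing $s$, go back to the work of Koml\'os and Greenberg~\cite{KG} on multiple-access channels.

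\begin{lemma}\label{lem:selector}
For all positive integers $M$ and $s$, there is an $s$-selector on $[M]$ with $\OO(s\log(2M))$ members, in which every element belongs to $\OO(\log(2M))$ members.
\end{lemma}

\begin{proof}
Fix $A\subseteq[M]$ with $|A|\le s$, and consider a uniformly random map $[M]\to[2^{16}s]$.
Suppose that its fibers fail to isolate more than $s/4$ elements of $A$.
Then more than $s/8$ elements of $A$ take a value already taken by a smaller element of $A$.
Each element does so with conditional probability at most $2^{-16}$, so this happens with probability at most $2^s\cdot2^{-16s/8}=2^{-s}$.

Take $D=\lceil\log(M+1)\rceil+1$ independent maps.
There are at most $(M+1)^s$ sets $A$, and $(M+1)^s2^{-sD}<1$.
Hence the maps can be chosen so that one of them succeeds for each $A$.
Their fibers form the required family.
\end{proof}

\section{Graphs with small bihole number}\label{sec:tests}

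Let $G=(L,R,E)$ be a bipartite graph and $t$ a positive integer.
A \emph{left $t$-test} for $G$ is a monotone circuit that
\begin{itemize}
\item accepts every set $X\subseteq V$ containing an edge, and
\item rejects every independent set $X$ with $|X\cap L|\le t$.
\end{itemize}
A \emph{right $t$-test} is defined in the same way, with $R$ in place of $L$.
The definition of the bihole number gives the following.

\begin{observation}\label{obs:and}
If $t\ge\beta(G)$, then the AND of a left $t$-test and a right $t$-test for $G$ computes~$f_G$.
\end{observation}

In this section we give two constructions of tests.
By symmetry, it suffices to treat left tests.

\subsection{The general case}

\begin{proposition}\label{prop:test}
Let $G$ be a bipartite graph with $\nu\ge2$ vertices.
For every positive integer $t$, there is a left $t$-test for $G$ of size $\OO\bigl(t(\nu+\rho(G))\log\nu\bigr)$.
\end{proposition}

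\begin{proof}
Let $z_v$, $v\in V$, be the outputs of the monotone row circuit from Lemma~\ref{lem:row}.
Given an input $X$, the test maintains a set $A\subseteq X\cap L$, represented by one node $a_u$ for each $u\in L$.
It performs the following steps.
\begin{enumerate}
\item Set $A=X\cap L$ and $s=t$.
\item Fix an $s$-selector $\mathcal S$ on $L$ as in Lemma~\ref{lem:selector}.
For each $S\in\mathcal S$, use a new copy of the row circuit to compute
\[
h_S=\bigvee_{v\in R}\bigl(x_v\wedge z_v(A\cap S)\bigr)\,.
\]
\item For each $u\in L$, replace $a_u$ by $a_u\wedge\bigwedge_{S\in\mathcal S:\,u\in S}h_S$.
\item Replace $s$ by $\lfloor s/4\rfloor$. If $s\ge1$, return to Step~2. Otherwise output $\bigvee_{u\in L}a_u$.
\end{enumerate}
The values of $s$ and the selectors do not depend on $X$, so these steps describe a monotone circuit.

Suppose that $X$ contains an edge $uv$ with $u\in L$.
If $u\in A$ at the start of a round, then monotonicity gives $z_v(A\cap S)\ge z_v(\{u\})=1$ for every $S$ containing $u$.
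Thus $h_S=1$ for all these sets, and $u$ stays in $A$.
The output is therefore $1$.

Suppose now that $X$ is independent and $|X\cap L|\le t$.
We claim that the inequality $|A|\le s$, which holds initially, is preserved by every round.
If $A\cap S=\{u\}$, then the row circuit returns exactly $N(u)$, which is disjoint from $X$.
Hence $h_S=0$ and $u$ leaves $A$.
Only elements not isolated by $\mathcal S$ can remain, and there are at most $\lfloor s/4\rfloor$ of them.
This proves the claim.
At the end $s=0$, so $A$ is empty and the output is $0$.

A round with parameter $s$ uses $\OO\bigl(s(\nu+\rho(G))\log\nu\bigr)$ gates, and the values of $s$ sum to at most~$4t/3$.
\end{proof}

Together with Observation~\ref{obs:and}, this gives our first general bound.

\begin{theorem}\label{thm:general}
Let $G$ be an $n\times n$ graph with $n\ge2$, and let $t\ge\beta(G)$ be a positive integer. Then
\[
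\mon(G)=\OO\bigl(t(n+\rho(G))\log n\bigr)\,.
\]
\end{theorem}

\subsection{Graphs covered by copies of a small graph}

Theorem~\ref{thm:general} gives no saving over the number of edges when the bihole number exceeds the average degree.
To handle such graphs, we let many isomorphic subgraphs share a small number of tests.

\begin{lemma}\label{lem:copies}
Let $H$ be a bipartite graph with $\nu\ge2$ vertices, let $M$ and $T$ be positive integers, and put $\lambda=\log(2M\nu T)$.
The disjoint union of $M$ copies of $H$ has a left $T$-test of size
\[
\OO\bigl(M\nu\lambda^2+T(\nu+\rho(H))\lambda^3\bigr)\,.
\]
\end{lemma}

\begin{proof}
Let $L$ be the left part of $H$.
We regard an input as a sequence $X_1,\ldots,X_M$ of subsets of $V(H)$.
This time the circuit maintains a set $I\subseteq[M]$ of copies.
\begin{enumerate}
\item Set $I=\{c\in[M]:X_c\cap L\neq\emptyset\}$ and $s=T$.
\item Fix an $s$-selector $\mathcal S$ on $[M]$ as in Lemma~\ref{lem:selector}, and let $\tau=\lfloor4T/s\rfloor$.
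For each $S\in\mathcal S$, compute
\[
Y_S=\bigcup_{c\in S\cap I}X_c\subseteq V(H)\,,
\]
and apply to $Y_S$ the left $\tau$-test for $H$ from Proposition~\ref{prop:test}. Call the result $h_S$.
\item Keep an index $c$ in $I$ if and only if $h_S=1$ for all $S\in\mathcal S$ containing $c$.
\item Replace $s$ by $\lfloor s/2\rfloor$. If $s\ge1$, return to Step~2. Otherwise accept if and only if $I\ne\emptyset$.
\end{enumerate}
Again, all steps are monotone in the input and in the characteristic vector of $I$.

If $X_c$ contains an edge, then $c\in I$ initially.
As long as $c\in I$, this edge is contained in $Y_S$ for every $S$ containing $c$.
So $c$ is never removed, and the circuit accepts.

Suppose that every $X_c$ is independent and that $\sum_c|X_c\cap L|\le T$.
Initially $|I|\le s$. Assume that this holds at the start of a round.
At most $s/4$ elements of $I$ are not isolated by $\mathcal S$.
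Since $\tau+1>4T/s$, fewer than $s/4$ indices $c$ satisfy $|X_c\cap L|>\tau$.
For every other $c\in I$ there is a set $S\in\mathcal S$ with $S\cap I=\{c\}$.
Then $Y_S=X_c$ is rejected by the $\tau$-test, and $c$ is removed.
Thus at most $\lfloor s/2\rfloor$ indices remain.
By induction, $I$ is empty at the end, and the circuit rejects.

It remains to count the gates.
Step~1 uses $\OO(M\nu)$ gates.
Every index belongs to $\OO(\lambda)$ members of $\mathcal S$, so in each round the sets $Y_S$ and the new set $I$ are computed with $\OO(M\nu\lambda)$ gates.
A round also contains $\OO(s\lambda)$ tests of size $\OO\bigl(\tau(\nu+\rho(H))\lambda\bigr)$ each, where $s\tau\le4T$.
There are $\OO(\lambda)$ rounds.
\end{proof}

A \emph{copy} of $H$ in a bipartite graph $G$ is an injection $V(H)\to V(G)$ that maps the left part into the left part, the right part into the right part, and edges to edges.

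\begin{theorem}\label{thm:cover}
Let $G$ be an $n\times n$ graph and let $t$ be an integer with $\max\{1,\beta(G)\}\le t\le n$.
Suppose that the edges of $G$ are covered by copies of a bipartite graph $H$ with $\nu\ge2$ vertices, and that every vertex of $G$ lies in at most $\Delta$ of these copies, where $\Delta\ge1$.
Then, with $\lambda=\log(2\Delta n)$,
\[
\mon(G)=\OO\bigl(\Delta n\lambda^2+\Delta t(\nu+\rho(H))\lambda^3\bigr)\,.
\]
\end{theorem}

\begin{proof}
Let $\varphi_1,\ldots,\varphi_M$ be the copies, so that $M\nu\le2\Delta n$.
For $X\subseteq V(G)$ put $X_c=\varphi_c^{-1}(X)$; no gates are needed to obtain these sets.
The set $X$ contains an edge of $G$ if and only if some $X_c$ contains an edge of $H$.
If $X$ has at most $t$ left vertices, then the sets $X_c$ have at most $\Delta t$ left vertices in total.
Hence Lemma~\ref{lem:copies} with $T=\Delta t$ gives a left $t$-test for $G$ of the stated size.
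A right $t$-test is obtained symmetrically, and Observation~\ref{obs:and} applies.
\end{proof}

\section{Bipartite graphs with an almost linear gap}\label{sec:dense}

In this section we prove our first main result.

\begin{theorem}\label{thm:dense}
For every sufficiently large $n$, there is an $n\times n$ graph $G$ such that $\mon(G)=\OO(n\log^2 n)$, while both $\sgl(G)$ and $\op(G)$ are $\Omega(n^2/\log^2 n)$.
\end{theorem}

By Proposition~\ref{prop:lower} and Theorem~\ref{thm:general}, we need a dense graph with a small row circuit, a small bihole number, and no large balanced complete bipartite subgraph.

\subsection{A probabilistic construction}

We use matrices of the form $P^{\top}QP$, where $Q$ is random and small sets of columns of $P$ are linearly independent.
Matrices of this kind were used by Find et al.~\cite{Find} to separate OR circuits from XOR circuits.

\begin{lemma}\label{lem:vectors}
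Let $n$ be sufficiently large and $m=\lceil\sqrt n\,\rceil$.
There are vectors $p_1,\ldots,p_n\in\FF_2^m$, each with at most $14$ nonzero entries, such that any at most $n^{1/3}$ of them are linearly independent.
\end{lemma}

\begin{proof}
Let each $p_i$ be the sum of $14$ unit vectors, all drawn uniformly and independently.
If $j\le n^{1/3}$ given vectors $p_i$ sum to zero, then at least $7j$ of their $14j$ draws repeat an earlier one of these draws.
This has probability at most
\[
2^{14j}(14j/m)^{7j}\le\bigl(56^7n^{-7/6}\bigr)^j\,.
\]
Summing over all choices of the vectors gives at most $\sum_{j\ge1}(56^7n^{-1/6})^j$, which is less than $1$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $n$ be sufficiently large, let $r\ge1$ and $k\ge2$ be integers with $rk\ge2\log n+1$, and let $t=\lceil3\cdot2^r\ln n\rceil$.
If $k,t\le n^{1/3}$, then there is a $K_{k,k}$-free $n\times n$ graph $G$ with at least $2^{-r-1}n^2$ edges such that $\beta(G)<t$ and $\rho(G)=\OO(rn)$.
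\end{lemma}

\begin{proof}
Let $P$ be the $m\times n$ matrix whose columns are the vectors from Lemma~\ref{lem:vectors}.
Let $Q_1,\ldots,Q_r$ be independent uniformly random $m\times m$ matrices over $\FF_2$.
Take two copies $L$ and $R$ of $[n]$, and join $u\in L$ to $v\in R$ if $p_u^{\top}Q_ip_v=0$ for all $i\in[r]$.

If $x\in\FF_2^L$ is the characteristic vector of $\{u\}$, then $N(u)$ is the set of positions where all $r$ vectors $x^{\top}P^{\top}Q_iP$ vanish.
Each of the matrices $P$ and $Q_i$ has $\OO(n)$ nonzero entries, so this set is computed by a general circuit of size $\OO(rn)$.
We take the AND of each output with $\bigvee_{u\in L}x_u$, so that these outputs are zero when the input vertex lies in $R$.
Treating $R$ symmetrically gives $\rho(G)=\OO(rn)$.

Let $A\subseteq L$ and $B\subseteq R$ have size at most $n^{1/3}$.
The matrices $p_up_v^{\top}$, with $u\in A$ and $v\in B$, are linearly independent.
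Hence the pairs in $A\times B$ are edges independently, each with probability $\delta=2^{-r}$.
It follows that $G$ contains $K_{k,k}$ with probability at most $n^{2k}2^{-rk^2}\le2^{-k}\le1/4$, and that $\beta(G)\ge t$ with probability at most $n^{2t}e^{-\delta t^2}\le n^{-t}\le1/4$.
Finally, the $n^2$ edge indicators are pairwise independent.
By Chebyshev's inequality, $G$ has fewer than $\delta n^2/2$ edges with probability at most $4/(\delta n^2)\le1/4$.
So some choice of the matrices avoids all three events.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Apply Lemma~\ref{lem:random} with $r=1$ and $k=\lceil2\log n\rceil+1$.
The resulting graph has $\beta(G)=\OO(\log n)$ and $\rho(G)=\OO(n)$, so Theorem~\ref{thm:general} gives the upper bound.
It is $K_{k,k}$-free and has at least $n^2/4$ edges, so Proposition~\ref{prop:lower} gives the lower bounds.
\end{proof}

\begin{remark}\label{rem:optimal}
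The gap of an $n\times n$ graph with at least one edge is always $\OO(n/\log n)$.
Indeed, if the graph has $\nu$ non-isolated vertices, then $\mon(G)\ge\nu-1$.
On the other hand, $\sgl(G)=\OO(\nu^2/\log\nu)$ by Lupanov's method~\cite{Lupanov}.
To see this, split the non-isolated vertices of $R$ into groups of size about $\frac12\log\nu$ and compute the OR of every subset of every group.
The OR of each neighborhood $N(u)$, $u\in L$, then takes one gate per group.
\end{remark}

\begin{corollary}\label{cor:linear}
For infinitely many $n$, there is an $n\times n$ graph $G$ with $\mon(G)=\OO(n)$ and $\sgl(G)=\Omega(n^2/\log^6 n)$.
\end{corollary}

\begin{proof}
Take an $n_0\times n_0$ graph $G_0$ from Theorem~\ref{thm:dense} and replace each vertex by $\lceil\log^2n_0\rceil$ pairwise nonadjacent twins.
A circuit for the new graph is obtained by feeding the ORs of the twin classes into a circuit for $G_0$.
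Conversely, setting all but one variable in each class to zero turns a single level circuit for the new graph into one for $G_0$.
\end{proof}

The gap stays close to linear when a fixed, sufficiently large complete bipartite graph is excluded.

\begin{corollary}\label{cor:sparse}
Fix $0<\varepsilon<1/3$ and an integer $k>2/\varepsilon$.
For every sufficiently large $n$, there is a $K_{k,k}$-free $n\times n$ graph $G$ such that $\mon(G)=\OO(n^{1+\varepsilon}\log^3n)$, while both $\sgl(G)$ and $\op(G)$ are $\Omega(n^{2-\varepsilon})$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:random} with $r=\lfloor\varepsilon\log n\rfloor$, and then Theorem~\ref{thm:general} and Proposition~\ref{prop:lower}.
\end{proof}

\subsection{An explicit construction}

For explicit graphs we use the two-source extractors of Li.
We state his result only for error $1/4$ and for sources that are uniform on a set.

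\begin{theorem}[Li~\cite{Li}]\label{thm:li}
There are a constant $c$ and a polynomial-time computable family of functions $F_\ell:\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}$ with the following property.
If $\ell$ is sufficiently large and $A,B\subseteq\{0,1\}^\ell$ have size at least $\ell^c$, then the fraction of pairs in $A\times B$ on which $F_\ell$ equals $1$ lies between $1/4$ and $3/4$.
\end{theorem}

\begin{theorem}\label{thm:explicit}
Let $n=2^\ell$ and let $G$ be the $n\times n$ graph with biadjacency matrix $F_\ell$.
Then $\mon(G)\le n(\log n)^{\OO(1)}$, while both $\sgl(G)$ and $\op(G)$ are at least $n^2/(\log n)^{\OO(1)}$.
\end{theorem}

\begin{proof}
Let $t=\lceil\ell^c\rceil$.
By Theorem~\ref{thm:li}, the graph $G$ is $K_{t,t}$-free, has at least $n^2/4$ edges, and satisfies $\beta(G)<t$.
The lower bounds follow from Proposition~\ref{prop:lower}.
Given $\{u\}$, we can compute the part containing $u$ and the binary name of $u$ with $\OO(n\ell)$ gates.
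We then evaluate $F_\ell$ once for each potential neighbor.
Hence $\rho(G)\le n\ell^{\OO(1)}$, and Theorem~\ref{thm:general} gives the upper bound.
\end{proof}

\section{Bipartite graphs without short cycles}\label{sec:girth}

If a bipartite graph has no $4$-cycles, then $\sgl(G)\ge|E|/2$ by Proposition~\ref{prop:lower}.
In this section we show that $\mon(G)$ can be smaller by a polynomial factor.

\subsection{The case of affine planes}

For a prime power $q$, let $G_q$ be the incidence graph of the nonvertical lines and the points of the affine plane over $\FF_q$.
Thus both parts are copies of $\FF_q^2$, and a line $(a,b)\in L$ is adjacent to a point $(x,y)\in R$ if $y=ax+b$.
With $n=q^2$, this is an $n\times n$ graph with $n^{3/2}$ edges and no $4$-cycles.

\begin{theorem}\label{thm:plane}
Let $p$ be a prime, $q=p^4$, and $n=q^2$.
Then $\mon(G_q)=\OO(n^{11/8}\log^3n)$, while both $\sgl(G_q)$ and $\op(G_q)$ are $\Omega(n^{3/2})$.
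\end{theorem}

We verify the hypotheses of Theorem~\ref{thm:cover} in three lemmas.
The first is a standard second moment estimate.

\begin{lemma}\label{lem:plane-hole}
For every prime power $q$, we have $\beta(G_q)\le q^{3/2}$.
\end{lemma}

\begin{proof}
Let $A$ be a nonempty set of lines, and let $d(v)$ be the number of lines of $A$ through the point $v$.
Then $\sum_vd(v)=q|A|$.
Two lines share at most one point, so $\sum_vd(v)^2\le q|A|+|A|^2$.
Therefore
\[
\sum_{v\in R}\bigl(d(v)-|A|/q\bigr)^2\le q|A|\,.
\]
If $B$ is a set of points on no line of $A$, then the left side is at least $|B||A|^2/q^2$.
Hence $|A||B|\le q^3$.
\end{proof}

\begin{lemma}\label{lem:plane-cover}
Let $p$ be a prime and $q=p^4$.
The edges of $G_q$ are covered by copies of $G_p$ in such a way that every vertex lies in exactly $p^3$ copies.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a set of representatives for the $p^3$ additive cosets of $\FF_p$ in $\FF_q$.
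For $(\alpha,\xi,\eta)\in\Lambda^3$, map the lines and points of $G_p$ to those of $G_q$ by
\begin{align*}
(a',b')&\mapsto(a,b)=(\alpha+a',\ \eta+b'-a'\xi)\,,\\
(x',y')&\mapsto(x,y)=(\xi+x',\ \alpha\xi+\alpha x'+\eta+y')\,.
\end{align*}
Both maps are injective, and expanding gives
\begin{equation}\label{eq:incidence}
y-ax-b=y'-a'x'-b'\,.
\end{equation}
So they define a copy of $G_p$.

A line $(a,b)$ determines $\alpha$ and $a'$.
For each $\xi\in\Lambda$, the equation $b+a'\xi=\eta+b'$ then determines $\eta$ and $b'$.
Thus the line lies in exactly one copy for each $\xi$.
Similarly, a point $(x,y)$ determines $\xi$ and $x'$, and for each $\alpha\in\Lambda$ the equation $y-\alpha x=\eta+y'$ determines $\eta$ and $y'$.
Thus every vertex lies in exactly $p^3$ copies.

Finally, let $y=ax+b$.
Write $x=\xi+x'$ with $\xi\in\Lambda$ and $x'\in\FF_p$, and take the copy with this $\xi$ that contains $(a,b)$.
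By~\eqref{eq:incidence}, this copy maps the point $(x',a'x'+b')$ to $(x,y)$, so it covers the given edge.
\end{proof}

\begin{lemma}\label{lem:plane-row}
For every prime $p$, we have $\rho(G_p)=\OO(p^2)$.
\end{lemma}

\begin{proof}
Suppose that the input is a single line $(a,b)$, and view the left inputs as a $p\times p$ array.
The ORs of its rows and columns give the characteristic vectors of $\{a\}$ and $\{b\}$ with $\OO(p^2)$ gates.
A further $\OO(p\log p)$ gates give $a$ and $b$ in binary.
For each $x\in\FF_p$, we compute $ax+b$ modulo $p$ with $\OO(\log^2p)$ gates, and decode the result into the $p$ outputs $(x,y)$, $y\in\FF_p$, with $\OO(p)$ gates.
We take the AND of each of these outputs with the OR of all left inputs.
Points are treated in the same way, using $b=y-ax$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The lower bounds follow from Proposition~\ref{prop:lower} with $k=2$.
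For the upper bound, note that $n=p^8$.
By Lemmas~\ref{lem:plane-hole}--\ref{lem:plane-row}, Theorem~\ref{thm:cover} applies with
\[
H=G_p,\qquad t=p^6,\qquad\Delta=p^3,\qquad\nu+\rho(H)=\OO(p^2)\,.
\]
Both $\Delta n$ and $\Delta t(\nu+\rho(H))$ are $\OO(p^{11})=\OO(n^{11/8})$, and $\lambda=\OO(\log n)$.
\end{proof}

\subsection{The case of large girth}

Theorem~\ref{thm:cover} needs a small row circuit only for $H$, and not for $G$.
We may therefore place the copies of $H$ at random.

\begin{theorem}\label{thm:girth}
For every integer $g\ge4$, there is a number $\gamma>0$ such that, for infinitely many $n$, some $n\times n$ graph $G$ with no cycle of length at most $g$ satisfies $\sgl(G)/\mon(G)\ge n^{\gamma}$.
\end{theorem}

\begin{proof}
Let $b$ be a large integer; implicit constants may depend on $g$.
Erd\H{o}s and Sachs~\cite{ES} showed that there is a $b$-regular graph with $\OO(b^g)$ vertices and girth greater than $g$.
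Its bipartite double cover $H$ is a $b$-regular $m\times m$ graph of girth greater than $g$, where $b\le m\le b^{g+1}$.
Put
\[
\Delta=m^2,\qquad n=m^{3g+1},\qquad t=\lceil3n\ln n/\Delta\rceil\,.
\]
Let $F$ be the disjoint union of $n/m$ copies of $H$.
A \emph{layer} is obtained from $F$ by permuting each of its two parts uniformly and independently.
Let $G_0$ be the multigraph formed by $\Delta$ independent layers.
It is $\Delta b$-regular and has $\Delta bn$ edges.

We first bound the bihole number.
The regular bipartite graph $F$ has a perfect matching, so each layer contains a uniformly random perfect matching.
Two given $t$-sets in opposite parts are therefore joined by no edge with probability at most $(1-t/n)^{t\Delta}\le n^{-3t}$.
Hence $\beta(G_0)<t$ with probability $1-o(1)$.

Next we count short cycles, regarding two parallel edges as a cycle of length two.
Consider a given forest between the two parts, with $j\le g$ edges and $v\le2j$ vertices, none of them isolated.
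It has $v-j$ components, and so at most $n^{v-j}b^j$ copies in $F$.
It has at least $(n/2)^v$ part-preserving injections into $V(F)$.
Thus it lies in a given layer with probability at most $2^v(b/n)^j\le(4b/n)^j$.

There are at most $(n\Delta)^\ell$ ways to choose a cycle of length $\ell\le g$ and assign a layer to each of its edges.
No layer contains the whole cycle, so we need only consider assignments in which the edges of each layer form a forest.
Each of these occurs with probability at most $(4b/n)^\ell$.
The expected number of cycles of length at most $g$ is therefore at most
\[
\sum_{\ell=2}^g(4\Delta b)^\ell=\OO(m^{3g})=o(n)\,.
\]

Fix an outcome with $\beta(G_0)<t$ and at most $n/2$ such cycles.
Choose a vertex on each of them, and remove all edges incident with the chosen vertices.
The resulting graph $G$ is simple, has girth greater than $g$, and has at least $\Delta bn/2$ edges.
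By Proposition~\ref{prop:lower}, $\sgl(G)\ge\Delta bn/4$.

The underlying simple graph of $G_0$ is covered by copies of $H$, with every vertex in $\Delta$ copies.
We have $|V(H)|+\rho(H)=\OO(mb)=\OO(\Delta)$ and $\Delta t=\OO(n\log n)$.
So Theorem~\ref{thm:cover} gives a monotone circuit of size $\OO(\Delta n\log^4n)$ for its quadratic function.
Setting the variables of the chosen vertices to zero gives a circuit for $f_G$.
The gap of $G$ is thus $\Omega(b/\log^4n)$.
Since $b\ge n^{1/((g+1)(3g+1))}$, any positive $\gamma<1/((g+1)(3g+1))$ has the required property.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that the single level conjecture for circuit size is false for bipartite graphs, and that it remains false under any fixed lower bound on the girth.
Our examples also show that a Boolean bilinear form can be easier than its operator by a factor of $\Omega(n/\log^4n)$.
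Thus the Baur--Strassen theorem has no analogue for these functions in monotone Boolean circuits.

By Theorem~\ref{thm:dense} and Remark~\ref{rem:optimal}, the largest gap of an $n\times n$ graph is between $\Omega(n/\log^4n)$ and $\OO(n/\log n)$.

\begin{question}
What is the exact order of the largest gap of an $n\times n$ graph?
\end{question}

Without $4$-cycles, we have not determined the exponent.
Such a graph with $\nu$ non-isolated vertices has $\OO(\nu^{3/2})$ edges, so its gap is $\OO(\sqrt n)$, whereas Theorem~\ref{thm:plane} gives $n^{1/8-o(1)}$.

\begin{question}
How large can the gap of an $n\times n$ graph without $4$-cycles be?
\end{question}

Finally, the exponent $11/8$ comes from balancing the cost of distributing the input to the subplanes against the cost of the tests.
We have no reason to believe that it is optimal.
Moreover, our covering uses a subfield, which is not available when $q$ is prime.

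\begin{question}
What is the order of $\mon(G_q)$? Does it depend on the subfields of $\FF_q$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM}
K.~Amano and A.~Maruoka.
The monotone circuit complexity of quadratic Boolean functions.
\emph{Algorithmica}, 46:3--14, 2006.

\bibitem{BS}
W.~Baur and V.~Strassen.
The complexity of partial derivatives.
\emph{Theoret. Comput. Sci.}, 22:317--330, 1983.

\bibitem{Berkowitz}
S.~J. Berkowitz.
On some relationships between monotone and non-monotone circuit complexity.
Technical report, University of Toronto, 1982.

\bibitem{Bublitz}
S.~Bublitz.
Decomposition of graphs and monotone formula size of homogeneous functions.
\emph{Acta Inform.}, 23:689--696, 1986.

\bibitem{ES}
P.~Erd\H{o}s and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

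\bibitem{Find}
M.~Find, M.~G\"o\"os, M.~J\"arvisalo, P.~Kaski, M.~Koivisto, and J.~H. Korhonen.
Separating OR, SUM, and XOR circuits.
\emph{J. Comput. System Sci.}, 82:793--801, 2016. arXiv:1304.0513.

\bibitem{JuknaSL}
S.~Jukna.
Disproving the single level conjecture.
\emph{SIAM J. Comput.}, 36:83--98, 2006. ECCC TR05-021.

\bibitem{JuknaGC}
S.~Jukna.
On graph complexity.
\emph{Combin. Probab. Comput.}, 15:855--876, 2006.

\bibitem{JS}
S.~Jukna and I.~Sergeev.
Complexity of linear Boolean operators.
\emph{Found. Trends Theor. Comput. Sci.}, 9(1):1--123, 2013.

\bibitem{KG}
J.~Koml\'os and A.~G. Greenberg.
An asymptotically fast nonadaptive algorithm for conflict resolution in multiple-access channels.
\emph{IEEE Trans. Inform. Theory}, 31:302--306, 1985.

\bibitem{LW}
K.~Lenz and I.~Wegener.
The conjunctive complexity of quadratic Boolean functions.
\emph{Theoret. Comput. Sci.}, 81:257--268, 1991.

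\bibitem{Li}
X.~Li.
Two source extractors for asymptotically optimal entropy, and (many) more.
In \emph{Proc. 64th IEEE Symposium on Foundations of Computer Science (FOCS)}, 2023.

\bibitem{Lupanov}
O.~B. Lupanov.
On rectifier and switching-and-rectifier schemes.
\emph{Dokl. Akad. Nauk SSSR}, 111:1171--1174, 1956.

\bibitem{Mehlhorn}
K.~Mehlhorn.
Some remarks on Boolean sums.
\emph{Acta Inform.}, 12:371--375, 1979.

\bibitem{MS}
R.~Mirwald and C.~P. Schnorr.
The multiplicative complexity of quadratic Boolean forms.
\emph{Theoret. Comput. Sci.}, 102:307--328, 1992.

\bibitem{Nechiporuk}
E.~I. Nechiporuk.
On a Boolean matrix.
\emph{Problemy Kibernet.}, 21:237--240, 1969.

\bibitem{Pippenger}
N.~Pippenger.
On another Boolean matrix.
\emph{Theoret. Comput. Sci.}, 11:49--56, 1980.

\end{thebibliography}
\end{document}
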